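\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}[1]{\par\vspace{12pt}\noindent\textbf{#1}.}
\newcommand{\gap}{\par\vspace{12pt}}

\title{An Ordinal Axiom for Concavifiable Preferences, and the Impossibility of an Elementary One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single ordinal axiom that is necessary and sufficient for a continuous preference on an arbitrary convex set to have a concave utility function. The axiom is an Archimedean form of Gossen's first law. It mentions only preference comparisons, equally spaced bundles, and the number of steps in a finite sequence. Counting these steps produces Debreu's least concave utility, and hence an Alt's system, from ordinal data. We then prove that no set of first-order axioms over the real numbers, finite or infinite, characterizes concavifiability, even among smooth, monotone, and strictly convex preferences. For preferences given in closed form, however, one first-order axiom suffices, and for semialgebraic preferences concavifiability is decidable.
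\end{abstract}

\section{Introduction}
Most of the assumptions that economists place on utility functions correspond to short axioms on preferences. Continuity, monotonicity, quasi-concavity, homogeneity, and additive separability are examples. Concavity is the outstanding exception. It has been known since de Finetti (1949) and Fenchel (1953) that a convex preference need not have a concave utility function. Necessary and sufficient conditions are available, notably in Kannai (1977) and Connell and Rasmusen (2017), but they are analytic conditions on numerical quantities computed from the indifference map.

Hosoya (2022) raised two objections to conditions of this kind: their economic meaning is unclear, and it is hard to find out whether a given preference satisfies them. His remedy was to give the consumer a second primitive, a ranking of improvements in the sense of Alt (1936). Concavity then reduces to a one-line axiom, a version of Gossen's first law. This settles when a given ranking of improvements has a concave representation. It does not say which preferences admit such a ranking.

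Three questions therefore remain. Is there an axiom on the preference alone that has the same economic meaning and characterizes concavifiability? Can such an axiom be as simple in form as the usual axioms of consumer theory? And can concavifiability actually be checked? In this paper we answer all three.

The answer to the first question is yes. Call a sequence of bundles a Gossen sequence if any three consecutive terms are indifferent to three equally spaced bundles. Anyone who obeys Gossen's first law regards each step of such a sequence as no greater an improvement than the step before. Our axiom says that these comparisons never reveal one improvement to be infinitely many times as large as another. We show that this axiom alone is equivalent to concavifiability (Theorem 1). The consumption set may be any convex set in any dimension, and convexity of the preference is a consequence of the axiom. Moreover, the proportion of its steps that a Gossen sequence can spend below a bundle is exactly the least concave utility of that bundle (Theorem 2). Thus a ranking of improvements need not be postulated, because one can be constructed by counting.

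The answer to the second question is no. The usual axioms of consumer theory are elementary: they quantify over a fixed number of bundles and real numbers. We prove that no collection of elementary axioms, even an infinite one, characterizes concavifiability (Theorem 3). This holds among $C^\infty$, monotone, strictly convex preferences on a cube. It also holds on the orthant among those whose indifference surfaces have nonzero curvature. Hence the absence of an elementary axiom from the literature is forced by the problem itself, and so is the presence of a non-elementary ingredient, such as counting, in our own axiom.

The answer to the third question is yes for preferences that are given by formulas. For these, a single elementary axiom is equivalent to concavifiability. For preferences described by polynomial inequalities, concavifiability can be decided by an algorithm (Theorem 4).

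Subsection 2.1 fixes the setting and recalls Hosoya's result. Subsections 2.2 and 2.3 contain the axiom and the representation theorems. Subsection 2.4 defines elementary axioms, and subsections 2.5 and 2.6 contain the impossibility theorem and the decidability theorem. Section 3 compares the results with earlier work. The longer proofs are collected in the appendix.

\section{Results}
\subsection{Preliminaries: Preferences and Alt's Systems}
Let $X$ be a nonempty convex subset of a real vector space. By a \textbf{preference} we mean a complete and transitive relation $\succsim$ on $X$ that is continuous on segments in the sense of Herstein and Milnor (1953). That is, for all $x,y,z\in X$, the sets
\[\{s\in[0,1]\mid (1-s)x+sy\succsim z\},\qquad \{s\in[0,1]\mid z\succsim (1-s)x+sy\}\]
are closed. The symbols $\succ$, $\sim$, $\precsim$, $\prec$ have their usual meanings. A function $u:X\to\R$ \textbf{represents} $\succsim$ if $x\succsim y\Leftrightarrow u(x)\ge u(y)$. The preference is \textbf{concavifiable} if a concave function represents it.

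An \textbf{Alt's system} is a weak order $\ge$ on $X^2$. We read $[x,y]\ge[z,w]$ as saying that moving from $y$ to $x$ is at least as great an improvement as moving from $w$ to $z$. The system induces the relation $x\succsim y\Leftrightarrow[x,y]\ge[y,y]$. Suppose that $X$ is a separable convex subset of a Hausdorff topological vector space. Theorems 1 and 2 of Hosoya (2022) state that there is a continuous concave function $u$ with
\begin{equation}\label{ALT}
[x,y]\ge[z,w]\Leftrightarrow u(x)-u(y)\ge u(z)-u(w)
\end{equation}
if and only if the system satisfies the following, which we call \textbf{Hosoya's axioms}:
\begin{enumerate}[i)]
\item $x\succsim y\Leftrightarrow[x,z]\ge[y,z]$;
\item $[x,y]=[z,w]\Leftrightarrow[x,z]=[y,w]$, where $=$ is the symmetric part of $\ge$;
\item $\ge$ is closed in $X^4$;
\item $[p,p-v]\ge[p+v,p]$ whenever $p-v,\,p+v\in X$.
\end{enumerate}
The last of these is his generalized Gossen's first law. We use this result only in the two corollaries below.

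\subsection{The Axiom}
\noindent\textbf{Definition 1}. A finite sequence $a_0\precsim a_1\precsim\dots\precsim a_N$ in $X$, with $N\ge1$, is a \textbf{Gossen sequence} if for each $i$ with $0<i<N$ there are bundles $p-v,\,p,\,p+v\in X$ such that
\[a_{i-1}\sim p-v,\qquad a_i\sim p,\qquad a_{i+1}\sim p+v.\]
The bundle $p$ and the increment $v$ may depend on $i$.

\hd{Definition 2} A preference satisfies the \textbf{ordinal Gossen's law} if for all $z\precsim x\prec y$ there is a natural number $K$ with the following property. If $a_0,\dots,a_N$ is a Gossen sequence with
\begin{equation}\label{POS}
a_0\succsim z,\qquad a_k\precsim x,\qquad a_N\succsim y,
\end{equation}
then $k\le K(N-k)$.
\gap
To interpret the axiom, consider two consecutive steps of a Gossen sequence. Up to indifference, they consist of receiving the same increment $v$ twice. By Gossen's first law the second increment is worth no more than the first, so the steps diminish. Under (\ref{POS}), the improvement from $z$ to $x$ contains $k$ early steps, whereas the improvement from $x$ to $y$ is covered by $N-k$ later and smaller steps. The sequence thus reveals that the first improvement is at least $k/(N-k)$ times the second. The axiom requires only that these revealed ratios be bounded. In other words, diminishing returns must not be compatible with an arbitrarily long stagnation followed by a quick rise.

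For $z\precsim x\prec y$, define
\[\rho(z,x,y)=\sup\left\{\frac kN\ \middle|\ a_0,\dots,a_N\text{ is a Gossen sequence satisfying (\ref{POS})}\right\}.\]
The set is nonempty, because $z,y$ is a Gossen sequence. The ordinal Gossen's law says exactly that $\rho(z,x,y)<1$ for all $z\precsim x\prec y$.

As an example, let $X=[0,2]\times\R_+$ and $V(x)=x_2/(3-x_1)$. The indifference curves are straight but not parallel. Put $t_i=1+3^{i-N}$. The bundles $(0,3t_{i-1})$, $(1,2t_i)$, $(2,t_{i+1})$ are equally spaced, and $V$ takes the values $t_{i-1},t_i,t_{i+1}$ at them. Hence there is a Gossen sequence that starts above level $1$, is still at level $4/3$ after $N-1$ steps, and reaches level $2$ at step $N$. Since $N$ is arbitrary, this convex preference violates the axiom.

\subsection{Results for the Existence and Construction of Concave Utility}
\noindent\textbf{Theorem 1}. A preference on a convex set is concavifiable if and only if it satisfies the ordinal Gossen's law.

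\hd{Theorem 2} Suppose that $\succsim$ satisfies the ordinal Gossen's law. Then it has a representation $u$, unique up to a positive affine transform, such that
\begin{equation}\label{COUNT}
\frac{u(x)-u(z)}{u(y)-u(z)}=\rho(z,x,y)\qquad\text{whenever }z\precsim x\prec y.
\end{equation}
This function is concave. It is continuous on segments, and it is continuous in every topology on $X$ in which the upper and lower contour sets of $\succsim$ are closed. It is also least concave: every concave representation has the form $\psi\circ u$ with $\psi$ concave and strictly increasing.

\hd{Proof of necessity in Theorem 1} Let $w$ be a concave representation. For any Gossen sequence, $2w(a_i)\ge w(a_{i-1})+w(a_{i+1})$, so $i\mapsto w(a_i)$ is concave. Under (\ref{POS}),
\[w(x)\ge w(a_k)\ge\Big(1-\frac kN\Big)w(a_0)+\frac kNw(a_N)\ge\Big(1-\frac kN\Big)w(z)+\frac kNw(y).\]
Therefore
\begin{equation}\label{UPPER}
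\rho(z,x,y)\le\frac{w(x)-w(z)}{w(y)-w(z)}<1.\qquad\blacksquare
\end{equation}

Sufficiency is contained in Theorem 2, which is proved in the appendix. Together with Hosoya's result, these theorems identify the preferences to which his theory applies.

\hd{Corollary 1} Let $X$ be a separable convex subset of a Hausdorff topological vector space, and let $\succsim$ be a closed preference on $X$. Then $\succsim$ is induced by an Alt's system satisfying Hosoya's axioms if and only if it satisfies the ordinal Gossen's law.

\hd{Proof} If the law holds, use the function $u$ of Theorem 2 to define a system by (\ref{ALT}). Conversely, a system satisfying Hosoya's axioms yields a concave representation of $\succsim$, and Theorem 1 applies. $\blacksquare$
\gap
By (\ref{COUNT}), this particular system has a direct ordinal meaning. For $z\prec x\prec y$, we have $[x,z]>[y,x]$ exactly when some Gossen sequence satisfying (\ref{POS}) has $k>N-k$.

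\subsection{Elementary Axioms}
Hosoya's axioms each involve a fixed number of bundles, whereas ours involves sequences of arbitrary length. To ask whether this is necessary, we need a definition of the simpler kind of axiom. A generous definition makes the negative answer stronger, so we allow a large supply of special functions.

From now on $X\subset\R^n$. Let $\mathfrak R$ be the Pfaffian closure of the real field with restricted analytic functions. Call a set or function \textbf{explicit} if it is definable in $\mathfrak R$ with real parameters. Explicit functions include polynomials, $\exp$, $\log$, real powers, and real analytic functions restricted to compact boxes. They are closed under composition, inversion, differentiation, definition by cases, and maximization over explicit sets. In particular, Cobb--Douglas, CES, and translog utility functions are explicit. We use three facts about $\mathfrak R$. The first two are due to Speissegger (1999), and the third to Lion, Miller, and Speissegger (2003).
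\begin{enumerate}[(R1)]
\item $\mathfrak R$ is o-minimal: every explicit subset of $\R$ is a finite union of points and intervals.\footnote{We also use the standard consequences of o-minimality, for which see van den Dries (1998). An explicit function of one variable is piecewise monotone and piecewise $C^2$; explicit sets and functions admit cell decompositions; and the finite sets in an explicit family have bounded cardinality.}
\item The antiderivatives of a continuous explicit function on an open interval are explicit.
\item Every explicit function $\R\to\R$ is eventually bounded by $\exp_K$, the $K$-fold iterate of $\exp$, for some $K$.
\end{enumerate}

\noindent\textbf{Definition 3}. An \textbf{elementary formula} is a finite expression built from the statements $x\succsim y$, where $x,y$ are $n$-tuples of real variables, and $(t_1,\dots,t_m)\in A$, where $A$ is an explicit set. The permitted operations are ``and'', ``or'', ``not'', and quantification over real numbers. An \textbf{elementary axiom} is an elementary formula with no free variables.
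\gap
We regard $x\succsim y$ as false unless $x,y\in X$, so membership in $X$ is expressed by $x\succsim x$. Completeness, transitivity, continuity, monotonicity, convexity, strict convexity, homotheticity, and the independence and double cancellation axioms are all elementary. Limits and derivatives may be used, since their definitions quantify only over real numbers. A condition such as acyclicity, which has one instance for each length of cycle, is an infinite set of elementary axioms.

\subsection{Result for the Impossibility of an Elementary Axiom}
Call a preference on $X\subset\R^n$ \textbf{smooth} if it is represented by a strictly quasi-concave function $V$ that is $C^\infty$ on a neighborhood of $X$ and has strictly positive partial derivatives.

\hd{Theorem 3} Let $n\ge2$, and let $\mathscr P$ be either of the following classes:
\begin{enumerate}[(A)]
\item the smooth preferences on the cube $[0,n+1]^n$;
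\item the smooth preferences on $\R^n_+$ whose indifference surfaces have nonzero Gaussian curvature everywhere.
\end{enumerate}
Then the following hold.
\begin{enumerate}[i)]
\item There is a non-concavifiable preference in $\mathscr P$ such that every elementary axiom it satisfies is also satisfied by some concavifiable preference in $\mathscr P$.
\item There is a concavifiable preference in $\mathscr P$ such that every elementary axiom it satisfies is also satisfied by some non-concavifiable preference in $\mathscr P$.
\end{enumerate}
In particular, no set of elementary axioms, finite or infinite, is necessary and sufficient for a member of $\mathscr P$ to be concavifiable.
\gap
The last assertion follows from i). If such a set existed, the preference in i) would violate one of its members. Some concavifiable preference would then violate the same member, which is impossible. In the same way, ii) shows that no list of elementary sufficient conditions covers every concavifiable member of $\mathscr P$.

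The two classes are close to the limit of what is possible. On a compact domain, a smooth preference with nonzero curvature is always concavifiable (see Mas-Colell, 1985, chapter 2). Class (A) keeps compactness and class (B) keeps curvature.

The proof, given in the appendix, inserts infinitely many small ripples into an indifference map. Each ripple forces the marginal utility of any concave representation to fall by a certain proportion, and the preference is concavifiable exactly when these proportions have a finite sum. The ripples are placed on such widely separated scales that an elementary axiom can count them only up to a fixed bound.

The theorem also shows that Hosoya's second primitive cannot be replaced by an elementary definition.

\hd{Corollary 2} Let $\succsim$ be the preference in ii). No elementary formula defines from $\succsim$ a concave representation of it, or an Alt's system that induces it and satisfies Hosoya's axioms.

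\hd{Proof} The statement that a given formula defines such an object is itself an elementary axiom. If $\succsim$ satisfied it, so would a non-concavifiable preference. This is impossible, directly in the first case and by Hosoya's result in the second. $\blacksquare$

\subsection{Result for the Decidability of Concavifiability}
A preference is explicit if it is explicit as a subset of $\R^{2n}$. It is \textbf{semialgebraic} if this subset is a finite Boolean combination of sets defined by polynomial inequalities. For such preferences, the obstruction in Theorem 3 disappears.

\hd{Theorem 4} For each $n$, there is one elementary axiom that is necessary and sufficient for an explicit preference on a convex subset of $\R^n$ to be concavifiable. For semialgebraic preferences, there is such an axiom that involves only $\succsim$ and polynomial inequalities with integer coefficients. There is an algorithm that takes $n$ and a description of a semialgebraic preference by polynomials with rational coefficients, and decides whether the preference is concavifiable.
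\gap
No differentiability, strict convexity, monotonicity, or compactness is assumed. The axiom is given in the appendix (Lemma 8 and the argument that follows it). In the semialgebraic case it has the following content. Fix a utility scale $t$ on a bounded range of indifference classes, and let $\lambda(t)$ be the smallest Arrow--Pratt coefficient that a transformation of this scale must have at $t$ in order to be concave along every line. Apart from conditions on kinks, we need $|t-t_0|\lambda(t)\to0$ at every intermediate level $t_0$, and a limit smaller than $1$ at the bottom level.

\section{Remarks}
The closest predecessor of Theorem 1 is the derivative-free condition of Kannai (1977), which continues the work of de Finetti (1949) and Fenchel (1953). That condition also uses collinear triples of points on prescribed indifference surfaces. It records the ratios in which the middle points divide the segments, and combines these numbers along finite chains of levels. The idea of chaining collinear triples therefore belongs to this literature. Our contribution is that equally spaced triples suffice. The numerical calculation then becomes a count, the condition becomes an Archimedean axiom, and it acquires the interpretation that Hosoya (2022) sought.

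Connell and Rasmusen (2017) characterize concavifiability by the regularity class of a given quasi-concave function, on general geodesic spaces. Conditions involving derivatives appear in Fenchel (1953), Kannai (1977), and Crouzeix (1980). Richter and Wong (2004) treat finite sets of alternatives. None of these results conflicts with Theorem 3, which concerns axioms that quantify only over real numbers, on a convex domain.

The existence and uniqueness of a least concave utility, when a concave utility exists, is due to Debreu (1976). Theorem 2 adds the formula (\ref{COUNT}). Measuring utility by counting steps goes back to Alt (1936) and is developed in Krantz et al.\ (1971). There, as in Hosoya (2022) and Caldini (2023), the equality of steps is supplied by a primitive ranking of improvements. Here there is no such primitive, and the steps are only known to diminish.

The logical form of axioms has been studied by Scott and Suppes (1958) and by Chambers, Echenique, and Shmaya (2014), among others. It is familiar that Archimedean axioms are not first-order when nonstandard models are admitted. Theorem 3 is a different statement, because every preference in it is defined on ordinary real space. On that domain, continuity is elementary and takes the place of the Archimedean axiom in the classical representation theorems. We are not aware of an earlier impossibility theorem, or an earlier decision procedure, for concavifiability.

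The logical tools in the proof of Theorem 3 are adapted from two sources: the fast sequences of Friedman and Miller (2005), and the elimination of real quantifiers over finite databases in Benedikt and Libkin (2000). We prove the version that we need, since it must be uniform over a family of infinite sets. Lemma 5 is the uniform growth bound of van den Dries and Miller (1996), combined with (R3).

The integral conditions in Lemma 8 are a version, allowing kinks, of the classical conditions of Fenchel and Kannai. The new point in Theorem 4 is that they can be expressed by one elementary axiom. For this we use Ermakov's convergence test (see Knopp, 1951), which turns out to be always decisive for explicit functions. The algorithm relies on quantifier elimination, and we make no claim about its efficiency.

\appendix
\section{Proofs}
\subsection{Proofs of Two Lemmas}
Call a preference \textbf{convex} if $y\succ x$ implies $(1-s)x+sy\succ x$ for all $s\in(0,1)$. Every concavifiable preference is convex. By Debreu (1954), the restriction of any preference to a segment is represented by a continuous function $g:[0,1]\to\R$ of the parameter of the segment.

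\hd{Lemma 1} A preference that satisfies the ordinal Gossen's law is convex.

\hd{Proof} Suppose not. Then on some segment $g(1)>g(0)\ge g(s)$ for some $s\in(0,1)$. The largest minimizer $s^*$ of $g$ therefore lies in $(0,1)$. Choose $\delta>0$ with $0<s^*-\delta$ and $s^*+3\delta<1$. Choose $s_1\in(s^*-\delta,s^*)$ so close to $s^*$ that $g(s_1)<\min_{[s^*+\delta,1]}g$. Let
\[s_2=\max\{s\mid g(s)\le g(s_1)\},\qquad s_3=2s_2-s_1.\]
Then $s^*\le s_2<s^*+\delta$ and $s_2<s_3<1$, and $g(s_1)=g(s_2)<g(s_3)$. Hence there are bundles with $p-v\sim p\prec p+v$. The sequence $p,p,\dots,p,p+v$ is a Gossen sequence, whatever its length. Thus $\rho(p,p,p+v)=1$, a contradiction. $\blacksquare$
\gap
For the rest of this subsection, let $\succsim$ be convex. On any segment, let $s_-$ and $s_+$ be the first and last maximizers of $g$. By convexity, $g$ is strictly increasing on $[0,s_-]$ and strictly decreasing on $[s_+,1]$. It is constant on $[s_-,s_+]$. Indeed, if $g(s')<\max g$ with $s_-<s'<s_+$, there is $s\in(s_-,s')$ with $g(s')<g(s)<\max g$, and this contradicts convexity on $[s,s_+]$. In particular, upper contour sets are convex.

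An \textbf{ascending segment} is an affine map $\ell:[0,1]\to X$ such that $\ell(s')\succ\ell(s)$ whenever $s'>s$. Fix $z\prec y$. Following the segment from $z$ to $y$ up to its first point indifferent to $y$, we obtain an ascending segment $\ell_0$ with $\ell_0(0)\sim z$ and $\ell_0(1)\sim y$. By continuity, each $x$ with $z\precsim x\precsim y$ is indifferent to $\ell_0(t)$ for exactly one $t$, which we denote by $\tau(x)$. Put $\tau(x)=1$ if $x\succ y$. Then $\tau$ is continuous on segments of the convex set $X_z=\{x\mid x\succsim z\}$.

Let $\mathscr L$ be the set of ascending segments $\ell$ with $z\precsim\ell(0)$ and $\ell(1)\precsim y$. For $\ell\in\mathscr L$, the function $\tau\circ\ell$ is continuous and strictly increasing. Denote its range by $J_\ell$ and its inverse by $\sigma_\ell:J_\ell\to[0,1]$. Note that $\sigma_{\ell_0}$ is the identity. A nondecreasing function $\varphi:[0,1]\to\R$ is \textbf{admissible} if $\varphi\circ\sigma_\ell^{-1}$ is concave for every $\ell\in\mathscr L$.

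\hd{Lemma 2} If $\varphi$ is admissible, then $w=\varphi\circ\tau$ is concave on $X_z$. Moreover, if $z\precsim z'\precsim x\prec y'\precsim y$ and $w(z')<w(y')$, then
\[\rho(z',x,y')\le\frac{w(x)-w(z')}{w(y')-w(z')}.\]

\hd{Proof} Along a segment in $X_z$, the function $\tau$ is first strictly increasing, then constant, and then strictly decreasing, where any part may be degenerate. The first part, and the last part reversed, belong to $\mathscr L$ when they are nondegenerate. Thus $w$ is concave and nondecreasing on the first part, constant on the second, and concave and nonincreasing on the third. Such a function is concave. For a Gossen sequence with $a_0\succsim z'$, all the bundles in Definition 1 lie in $X_z$. Since $x\succsim x'$ implies $w(x)\ge w(x')$, the proof of the first inequality in (\ref{UPPER}) applies to $w$. $\blacksquare$

\subsection{Proof of Theorems 1 and 2}
Suppose that the ordinal Gossen's law holds. By Lemma 1 the preference is convex, and we keep the notation above.

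\hd{Lemma 3} For any $z\prec y$, there is a continuous, strictly increasing, admissible function $\varphi$ for which the inequality of Lemma 2 is always an equality.

\hd{Proof} We build Gossen sequences downward from $y$, making each step as small as a given finite set of segments allows, and then count the steps.

Let $\mathscr F\subset\mathscr L$ be a finite set containing $\ell_0$, and let $0<h<1$. Put $t_0=1$ and $t_1=1-h$. Suppose that $t_{i-1}>t_i\ge0$ are defined. If $2t_i-t_{i-1}<0$, stop. Otherwise, let $t_{i+1}$ be the largest $t$ for which some $\ell\in\mathscr F$ satisfies
\[t,\,t_i,\,t_{i-1}\in J_\ell,\qquad\sigma_\ell(t)+\sigma_\ell(t_{i-1})=2\sigma_\ell(t_i).\]
Each $\ell$ contributes at most one such $t$, and that $t$ is smaller than $t_i$. The segment $\ell_0$ contributes $2t_i-t_{i-1}$. Hence $t_{i+1}$ is well defined, and
\[0<t_i-t_{i+1}\le t_{i-1}-t_i\le h.\]
Moreover, for every $\ell\in\mathscr F$ with $t_{i+1},t_{i-1}\in J_\ell$,
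\begin{equation}\label{DISC}
\sigma_\ell(t_{i+1})+\sigma_\ell(t_{i-1})\ge2\sigma_\ell(t_i).
\end{equation}
Otherwise $2\sigma_\ell(t_i)-\sigma_\ell(t_{i-1})$ would lie strictly between $\sigma_\ell(t_{i+1})$ and $\sigma_\ell(t_i)$, and $\ell$ would contribute a value larger than $t_{i+1}$.

Whenever $t_N$ is defined, $\ell_0(t_N),\dots,\ell_0(t_0)$ is a Gossen sequence. Therefore $(N-1)/N\le\rho(z,\ell_0(1-h),y)<1$, and the construction must stop. Let $t_N$ be the last term, and write $s_j=t_{N-j}$. Then
\[0\le s_0<h,\qquad 0<s_{j+1}-s_j\le h,\qquad s_N=1,\qquad N\ge(1-h)/h.\]
Define $\varphi_{\mathscr F,h}(t)=\max\{j\mid s_j\le t\}/N$, with the value $0$ if $t<s_0$. This function is nondecreasing, equals $0$ at $0$ and $1$ at $1$, and satisfies
\begin{equation}\label{BD}
\varphi_{\mathscr F,h}(t)\le\rho(z,\ell_0(t),y)<1\qquad(t<1).
\end{equation}
If $j$ is the first index with $s_j\ge t$, or the last index with $s_j\le t$, then
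\begin{equation}\label{NEAR}
|s_j-t|\le h,\qquad|j/N-\varphi_{\mathscr F,h}(t)|\le1/N.
\end{equation}
Direct the pairs $(\mathscr F,h)$ by enlarging $\mathscr F$ and decreasing $h$. By Tychonoff's theorem, a subnet of $(\varphi_{\mathscr F,h})$ converges pointwise to a nondecreasing function $\varphi$ with $\varphi(0)=0$ and $\varphi(1)=1$. Along this subnet $h\to0$ and $N\to\infty$.

We show that $\varphi$ is admissible. Fix $\ell\in\mathscr L$ and $t<t'<t''$ in $J_\ell$. Let $j$ be the first index with $s_j\ge t$, and let $j',j''$ be the last indices with $s_{j'}\le t'$ and $s_{j''}\le t''$. Eventually $\ell\in\mathscr F$ and $j<j'<j''$. By (\ref{DISC}), the sequence $\sigma_\ell(s_i)$ is convex for $j\le i\le j''$. Hence
\[\frac{j'-j}N\ge\frac{\sigma_\ell(s_{j'})-\sigma_\ell(s_j)}{\sigma_\ell(s_{j''})-\sigma_\ell(s_j)}\cdot\frac{j''-j}N.\]
By (\ref{NEAR}) and the continuity of $\sigma_\ell$, we obtain in the limit
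\[\varphi(t')-\varphi(t)\ge\frac{\sigma_\ell(t')-\sigma_\ell(t)}{\sigma_\ell(t'')-\sigma_\ell(t)}\,(\varphi(t'')-\varphi(t)).\]
Thus $\varphi\circ\sigma_\ell^{-1}$ is concave. Taking $\ell=\ell_0$ shows that $\varphi$ itself is concave. By (\ref{BD}), $\varphi(t)<\varphi(1)$ for $t<1$. Consequently $\varphi$ is strictly increasing, and it is continuous on $(0,1]$.

Next, let $z\precsim z'\precsim x\prec y'\precsim y$, and let $t,t',t''$ be the values of $\tau$ at $z',x,y'$. If $t=t'$, both sides of the inequality in Lemma 2 are zero. Otherwise, let $j$ and $j''$ be the first indices with $s_j\ge t$ and $s_{j''}\ge t''$, and let $j'$ be the last index with $s_{j'}\le t'$. For small $h$ we have $j\le j'<j''$. The Gossen sequence $\ell_0(s_j),\dots,\ell_0(s_{j''})$ then gives $\rho(z',x,y')\ge(j'-j)/(j''-j)$. By (\ref{NEAR}),
\[\rho(z',x,y')\ge\frac{\varphi(t')-\varphi(t)}{\varphi(t'')-\varphi(t)}.\]
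With Lemma 2, this proves equality.

It remains to prove continuity at $0$. If we replace the value $\varphi(0)$ by the limit $\varphi(0+)$, the function remains admissible. Lemma 2 for the modified function gives
\[\varphi(t)=\rho(z,\ell_0(t),y)\le\frac{\varphi(t)-\varphi(0+)}{1-\varphi(0+)}\qquad(0<t<1).\]
Letting $t\downarrow0$, we get $\varphi(0+)=0$. $\blacksquare$
\gap
We now prove Theorem 2. If all bundles are indifferent, there is nothing to prove. Otherwise fix $z^*\prec y^*$. For each $z\precsim z^*$ and $y\succsim y^*$, consider the function $\varphi\circ\tau$ of Lemma 3 on $\{x\mid z\precsim x\precsim y\}$. Rescale it affinely so that it takes the values $0$ at $z^*$ and $1$ at $y^*$. It represents $\succsim$ on this set and satisfies (\ref{COUNT}) there. Its value at $x$ is $0$ if $x\sim z^*$ and $1$ if $x\sim y^*$. In every other case the value is determined by (\ref{COUNT}), applied to $x,z^*,y^*$ arranged in increasing order. Hence these functions agree wherever two of them are defined. They combine into a representation $u:X\to\R$ satisfying (\ref{COUNT}). The same observation proves uniqueness.

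Every segment has a best and a worst point, so it is contained in one of the sets just considered. By Lemmas 2 and 3, $u$ is concave and continuous on segments. In particular $u(X)$ is an interval. Therefore each set $\{u\ge c\}$ or $\{u\le c\}$ is empty, all of $X$, or a contour set of $\succsim$. This proves the assertion about continuity.

Finally, let $w$ be a concave representation. Then $w=\psi\circ u$ for a strictly increasing function $\psi$ on $u(X)$. By (\ref{COUNT}) and (\ref{UPPER}), for $c<c'<c''$ in $u(X)$,
\[\frac{c'-c}{c''-c}\le\frac{\psi(c')-\psi(c)}{\psi(c'')-\psi(c)}.\]
Hence $\psi$ is concave. Theorem 2, and with it Theorem 1, is proved. $\blacksquare$

\subsection{Proof of Theorem 3}
We first construct a family of preferences whose concavifiability is equivalent to the convergence of a series. We then show that an elementary axiom cannot detect this convergence.

Let $f(s,t)$ be a $C^\infty$ function on $(-1,\infty)\times\R$ that is strictly convex in $s$ and satisfies
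\begin{equation}\label{FF}
f_s<0,\qquad 1/2\le f_t\le3/2.
\end{equation}
Define $V(x)$ implicitly by
\[x_n=f(x_1,V(x))+\sum_{j=2}^{n-1}e^{-x_j}.\]
By the implicit function theorem, $V$ is $C^\infty$ on $\{x_1>-1\}$ and has positive partial derivatives. Its upper contour sets are epigraphs of strictly convex functions, so it is strictly quasi-concave. Thus $V$ defines a smooth preference. If $f_{ss}>0$ everywhere, its indifference surfaces have nonzero Gaussian curvature. Put
\[\xi(s,t)=\big(s,1,\dots,1,f(s,t)+(n-2)/e\big),\]
so that $V(\xi(s,t))=t$. For a function $\Lambda$ of $t$, put
\[M_\Lambda(s,t)=\begin{pmatrix}f_{ss}&f_{st}\\ f_{st}&f_{tt}+\Lambda(t)\end{pmatrix}.\]

\noindent\textbf{Lemma 4}. (a) Suppose that there is a locally integrable $\Lambda\ge0$ such that $M_\Lambda(s,t)$ is positive semidefinite for all $s\ge0$ and all $t$. Then the preference is concavifiable on $\R^n_+$.

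(b) Suppose that the preference is concavifiable on a convex set $X\subset\R^n_+$ whose interior contains $\xi(1,t)$ for $0\le t\le1/4$. Then there is an integrable $\Lambda\ge0$ on $[0,1/4]$ with the following property. For almost every $t$, the matrix $M_\Lambda(s,t)$ is positive semidefinite at every $s$ such that $\xi(s,t)$ is interior to $X$.

\hd{Proof} Let $\varphi$ be continuous and strictly increasing. Put $T=\varphi^{-1}$ and $G(s,w)=f(s,T(w))$. For $w$ in the range of $\varphi$,
\begin{equation}\label{HYPO}
\varphi(V(x))\ge w\Leftrightarrow x_n\ge G(x_1,w)+\sum_{j=2}^{n-1}e^{-x_j}.
\end{equation}
Suppose that $\varphi$ has a second-order Taylor expansion at $t$ with $\varphi'(t)>0$, and put $\lambda=-\varphi''(t)/\varphi'(t)$. Then $T$ has such an expansion at $\varphi(t)$, with $T''=\lambda(T')^2$. The quadratic term of $G$ at $(s,\varphi(t))$ has the matrix
\begin{equation}\label{HESS}
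\begin{pmatrix}1&0\\0&T'\end{pmatrix}\begin{pmatrix}f_{ss}&f_{st}\\ f_{st}&f_{tt}+\lambda f_t\end{pmatrix}\begin{pmatrix}1&0\\0&T'\end{pmatrix}.
\end{equation}

For (a), choose $\varphi$ with $\varphi'(t)=\exp(-2\int_0^t\Lambda)$. Then $\lambda f_t=2\Lambda f_t\ge\Lambda$ for almost every $t$, so (\ref{HESS}) is positive semidefinite. Along a segment in $[0,\infty)\times\varphi(\R)$ on which $w$ is not constant, the derivative of $G$ is absolutely continuous and the second derivative is nonnegative almost everywhere. Along a segment on which $w$ is constant, $G$ is convex by assumption. Hence $G$ is convex, and $\varphi\circ V$ is concave by (\ref{HYPO}).

For (b), let $\varphi\circ V$ be a concave representation. Restrict it to the line $t\mapsto\xi(1,t)$. We see that, near $[0,1/4]$, $\varphi$ is the composition of a concave strictly increasing function $\psi$ with the diffeomorphism $f(1,\cdot)$. The function $\psi$ has a second-order expansion almost everywhere. Since $\log\psi'_+$ is finite and monotone, $\psi''/\psi'$ is locally integrable. Hence $\varphi$ has a second-order expansion with $\varphi'>0$ almost everywhere, and $\lambda$ is integrable on $[0,1/4]$. If $\xi(s,t)$ is interior to $X$, then (\ref{HYPO}) shows that $G$ is convex near $(s,\varphi(t))$. So (\ref{HESS}) is positive semidefinite whenever the expansion exists at $t$. Take $\Lambda=\frac32|\lambda|$. $\blacksquare$
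\gap
Fix a sufficiently large constant $r_0\ge10$, and define
\[r_{i+1}=\exp_{i+1}(r_i),\qquad P=\{r_0,r_1,\dots\}.\]
Let $d=(d_0,d_1,\dots)$ be a sequence of positive integers. Put $j_0=0$, $j_{k+1}=j_k+d_k$, and
\[Q=\{r_{j_0},r_{j_1},\dots\},\qquad\varepsilon_i=1/r_{j_k}\quad\text{for }j_k\le i<j_{k+1}.\]
Then $1/r_i\le\varepsilon_i\le1/r_0$. Let $\chi(t)=\exp\big(-1/((t-1)(2-t))\big)$ for $1<t<2$, and $\chi(t)=0$ otherwise. This function is explicit and $C^\infty$. The functions $\chi(r_it)$ have disjoint supports $[1/r_i,2/r_i]\subset(0,1/4)$. For each of the two classes, we construct a preference $\succsim_d$ such that
\begin{equation}\label{SERIES}
\succsim_d\text{ is concavifiable}\ \Leftrightarrow\ \sum_i\varepsilon_i=\sum_k\frac{d_k}{r_{j_k}}<\infty.
\end{equation}
Below, $C$ denotes a sufficiently large constant.

\hd{Construction for class (A)} Define
\[\alpha(t)=\sum_ie^{-2r_i}\chi(r_it),\qquad\beta(t)=\sum_ie^{-r_i}\sqrt{\varepsilon_i/r_i}\,\chi(r_it),\]
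\[f(s,t)=t+(1+\beta(t))(s^2+2s+3)e^{-s}+\alpha(t)e^{-s}.\]
Every derivative of the $i$-th terms is bounded by a polynomial in $r_i$ times $e^{-r_i}$. Hence $\alpha$ and $\beta$ are $C^\infty$, including at $t=0$. They and their first derivatives are uniformly small when $r_0$ is large. We compute
\begin{align*}
f_s&=-e^{-s}[(1+\beta)(s^2+1)+\alpha],\\
f_{ss}&=e^{-s}[(1+\beta)(s-1)^2+\alpha],\\
f_{st}&=-e^{-s}[\beta'(s^2+1)+\alpha'].
\end{align*}
So $f$ is strictly convex in $s$ and satisfies (\ref{FF}), and $|f_{tt}|\le C$. Let $\succsim_d$ be the resulting preference on $[0,n+1]^n$. For $0\le t\le1/4$ we have $0<f(1,t)<3$, so $\xi(1,t)$ is interior to the cube.

Put $q=(\beta')^2/\alpha$ where $\alpha>0$. Where $\alpha=0$, we have $\alpha'=\beta'=0$, and we put $q=0$. A change of variables gives
\[\int q\,dt=\Big(\int_1^2\frac{(\chi')^2}{\chi}\Big)\sum_i\varepsilon_i,\]
and the integral in parentheses is finite and positive. The derivatives $\alpha'$ and $\beta'$ have the same sign. Also $|\alpha'|\le|\beta'|$, because $e^{-r_i}\le1/r_i\le\sqrt{\varepsilon_i/r_i}$. Therefore, for $s\ge0$,
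\[f_{st}^2\le e^{-2s}(s^2+2)^2q\alpha\le Cqf_{ss}.\]
If $\sum\varepsilon_i<\infty$, then Lemma 4(a) applies with $\Lambda=C(1+q)$.

Conversely, suppose that $\succsim_d$ is concavifiable, and take $\Lambda$ from Lemma 4(b). At $s=1$ we have $f_{ss}=\alpha/e$ and $f_{st}^2\ge4(\beta')^2/e^2$. Hence $4q/e\le C+\Lambda$ almost everywhere on $[0,1/4]$, and $q$ is integrable. This proves (\ref{SERIES}).

\hd{Construction for class (B)} Put $c_i=\frac12\log r_i$ and
\[f(s,t)=t+e^{-s}+\sum_i\frac{\varepsilon_i}{r_i}\chi(r_it)\chi(s-c_i).\]
The sum is locally finite, so $f$ is $C^\infty$. On the support of the $i$-th term, $e^{-s}\ge e^{-2}r_i^{-1/2}$. The first two $s$-derivatives of that term are at most $C/r_i$ in absolute value, and its $t$-derivative is at most $C/r_0$ in absolute value. Hence, for large $r_0$, (\ref{FF}) holds and $f_{ss}\ge e^{-s}/2$. Let $\succsim_d$ be the resulting preference on $\R^n_+$. It belongs to class (B), and $\xi(s,t)$ is interior to $\R^n_+$ whenever $s>0$ and $t\ge0$.

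Outside the supports, $f_{st}=f_{tt}=0$. On the $i$-th support,
\[|f_{tt}|\le C\varepsilon_ir_i,\qquad f_{st}^2/f_{ss}\le C\varepsilon_i^2r_i^{1/2}\le C\varepsilon_ir_i.\]
If $\sum\varepsilon_i<\infty$, apply Lemma 4(a) with $\Lambda=2C\varepsilon_ir_i$ on $[1/r_i,2/r_i]$ and $\Lambda=0$ elsewhere.

Conversely, suppose that $\succsim_d$ is concavifiable. Lemma 4(b) at $s=c_i+3/2$ gives
\[\Lambda(t)\ge\varepsilon_ir_i\,\chi(3/2)\max\{-\chi''(r_it),0\}\]
for almost every $t\in[1/r_i,2/r_i]$. The integral of the right-hand side is a fixed positive multiple of $\varepsilon_i$. Hence $\sum\varepsilon_i<\infty$, and (\ref{SERIES}) holds in this case too.
\gap
We turn to the logical part of the proof.

\hd{Lemma 5} Let $\theta:\R^m\times\R\to\R$ be explicit. There is $K$ such that, for each $y\in\R^m$, $\theta(y,z)\le\exp_K(z)$ for all sufficiently large $z$.

\hd{Proof} By cell decomposition, $\R^m$ is a finite union of cells $D$ with the following property. There is a continuous explicit function $b$ on $D$ such that $\theta$ is continuous on $\{(y,z)\mid y\in D,\ z\ge b(y)\}$. It suffices to treat one cell. After an explicit homeomorphism, we may assume that $D$ is a Euclidean space or a point. Define
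\[\psi(z)=\max\{\theta(y,z)\mid y\in D,\ |y|\le z,\ b(y)\le z\},\]
with $\psi(z)=0$ if the set is empty. By compactness, $\psi$ is finite, and it is explicit. For each $y\in D$ we have $\theta(y,z)\le\psi(z)$ for all large $z$. Now apply (R3) to $\psi$. $\blacksquare$

\hd{Lemma 6} For every explicit $A\subset\R^m$ there is $N$ such that, whenever $i_1<\dots<i_m$ and $i_m>N$,
\[(r_{i_1},\dots,r_{i_m})\in A\ \Leftrightarrow\ (r_{i_1},\dots,r_{i_{m-1}},z)\in A\text{ for all sufficiently large }z.\]

\hd{Proof} We use induction on $m$. The case $m=1$ follows from (R1). Let $m\ge2$. By (R1), there is an explicit $\theta:\R^{m-1}\to\R$ such that the truth of $(y,z)\in A$ does not depend on $z$ for $z>\theta(y)$. Apply Lemma 5 to $\theta$, with $y_{m-1}$ as its last variable, to obtain $K$. Then apply the induction hypothesis to the set $\{y\mid\theta(y)\le\exp_K(y_{m-1})\}$. We obtain $N'\ge K$ such that $i_{m-1}>N'$ implies
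\[\theta(r_{i_1},\dots,r_{i_{m-1}})\le\exp_K(r_{i_{m-1}})<r_{i_{m-1}+1}\le r_{i_m}.\]
Only finitely many tuples $(i_1,\dots,i_{m-1})$ have $i_{m-1}\le N'$. Choose $N$ so that $r_N$ exceeds the corresponding values of $\theta$. $\blacksquare$
\gap
We can apply Lemma 6 repeatedly, each time removing the largest coordinate. This has two consequences for an explicit set $A\subset\R^m$.
\begin{enumerate}[(I)]
\item There is $N$ such that the truth of $(r_{i_1},\dots,r_{i_m})\in A$ depends only on the order relations among the indices and on the values of those indices that are at most $N$. Here the indices are arbitrary; we reduce to increasing tuples by permuting and merging coordinates. Consequently, this condition on the indices is expressed by a first-order formula of $(\mathbb N,<)$.
\item Suppose that $A$ contains strictly increasing tuples from $P$ with arbitrarily large first coordinate. Then for all large $w_1$, for all large $w_2$, \dots, for all large $w_m$, we have $(w_1,\dots,w_m)\in A$. Each threshold here may depend on the preceding variables.
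\end{enumerate}

\noindent\textbf{Lemma 7}. For every elementary axiom there is $M$ such that whether $\succsim_d$ satisfies the axiom depends only on the sequence $(\min\{d_k,M\})_{k\ge0}$.

\hd{Proof} For each $t$, there is at most one $r_i\in P$ with $1<r_it<2$. The corresponding $\varepsilon_i$ is the reciprocal of the largest element of $Q$ that does not exceed $r_i$. Hence, in both constructions, $f$ and $\succsim_d$ are defined by first-order formulas of $(\mathfrak R,P,Q)$ that do not depend on $d$. So the axiom translates into a sentence of $(\mathfrak R,P,Q)$ that does not depend on $d$.

Call a formula \textbf{restricted} if it is built from explicit conditions and statements $y\in Q$, using connectives and quantifiers ranging over $P$, where the variable in each statement $y\in Q$ is bound by such a quantifier. We claim that every formula of $(\mathfrak R,P,Q)$ is equivalent to a restricted formula, simultaneously for all $d$. The statement $x\in P$ is equivalent to $\exists y\in P\,(y=x)$, and $x\in Q$ is treated in the same way. By induction on formulas, it suffices to treat $\exists z\,\Psi(x,z)$, where $\Psi$ is restricted, $z$ is a real variable, and $x$ is a tuple of real variables.

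Let $y=(y_1,\dots,y_m)$ list the bound variables of $\Psi$. Regard the explicit conditions in $\Psi$ as sets $A_1,\dots,A_p$ of triples $(x,z,y)$. By o-minimality, there are finitely many explicit functions $h_1(x,y),\dots,h_a(x,y)$, with $a\ge1$, whose values include all boundary points of all the sets $\{z\mid(x,z,y)\in A_i\}$. Let $E(x)$ be the closure of
\[\{h_j(x,y)\mid1\le j\le a,\ y\in P^m\}.\]
On each component of $\R\setminus E(x)$, and for each $y\in P^m$, the truth of $(x,z,y)\in A_i$ is independent of $z$. Hence the truth of $\Psi(x,z)$ is constant on each such component.

We show that there are finitely many explicit functions $g_1,\dots,g_b$ such that, for all $x$,
\begin{equation}\label{CLOS}
E(x)\subset\{g_j(x,y)\mid1\le j\le b,\ y\in P^m\}.
\end{equation}
Let $\zeta\in E(x)$. Passing to a subsequence, we can write $\zeta=\lim_\nu h_j(x,y^\nu)$ with $j$ fixed. We may assume that the order relations among the coordinates of $y^\nu$ are fixed, and that each coordinate is constant or tends to infinity. After permuting and merging coordinates,
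\[\zeta=\lim_\nu\tilde h(x,c,w^\nu_1,\dots,w^\nu_l),\]
where $c$ is a fixed tuple from $P$, the elements $w_1^\nu<\dots<w_l^\nu$ lie in $P$, and $w_1^\nu\to\infty$. The explicit function $\tilde h$ belongs to a finite list that is independent of $x$ and $\zeta$. If $l=0$, then $\zeta=\tilde h(x,c)$. If $l\ge1$, then (II) gives the following: for every $\delta>0$, for all large $w_1$, \dots, for all large $w_l$,
\[|\tilde h(x,c,w_1,\dots,w_l)-\zeta|<\delta.\]
For given $(x,c)$, at most one real number $\zeta$ has this property, and the property is first-order in $\mathfrak R$. Thus $\zeta$ is the value at $(x,c)$ of an explicit function that depends only on $\tilde h$. (We give this function the value $0$ where no such $\zeta$ exists.) Adding dummy variables proves (\ref{CLOS}).

Every point of $E(x)$ has the form $(\zeta+\zeta')/2+\eta$, with $\zeta,\zeta'\in E(x)$ and $\eta\in\{-1,0,1\}$. Every component of the complement of $E(x)$ also contains a point of this form. Therefore $\exists z\,\Psi(x,z)$ is equivalent to
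\[\exists y',y''\in P^m\ \bigvee_{j,j',\eta}\Psi\Big(x,\frac{g_j(x,y')+g_{j'}(x,y'')}2+\eta\Big).\]
This formula is restricted, and the claim follows.

Our axiom is thus equivalent to a restricted sentence. By (I), this is equivalent to a first-order sentence of the structure $(\mathbb N,<,\{j_0,j_1,\dots\})$, and the sentence does not depend on $d$. Let $\kappa$ be its quantifier rank. The structure is an ordered sum of blocks, where the $k$-th block consists of one marked point followed by $d_k-1$ unmarked points. Any two finite linear orders with at least $2^\kappa$ elements are equivalent in the $\kappa$-round Ehrenfeucht--Fra\"iss\'e game. Winning strategies on corresponding blocks combine to give a winning strategy on the ordered sums (see Rosenstein, 1982, chapter 6). Hence $M=2^\kappa+1$ has the required property. $\blacksquare$
\gap
We can now complete the proof. Note that $r_{j_k}\ge r_k\ge2^k$, and that $j_k$ depends only on $d_0,\dots,d_{k-1}$.

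For i), define recursively $d_k=\lceil r_{j_k}\rceil$. By (\ref{SERIES}), $\succsim_d$ is not concavifiable. Given an elementary axiom that it satisfies, take $M$ from Lemma 7 and put $d'_k=\min\{d_k,M\}$. Then $\succsim_{d'}$ satisfies the same axiom. It is concavifiable, because its series is at most $\sum_kM2^{-k}$.

For ii), let $d_k=k+1$. Then $\succsim_d$ is concavifiable, because $\sum_k(k+1)2^{-k}<\infty$. Given an elementary axiom that it satisfies, take $M$ from Lemma 7. Put $d'_k=d_k$ for $k<M$, and recursively $d'_k=\max\{M,\lceil r_{j'_k}\rceil\}$ for $k\ge M$, where $j'_k=d'_0+\dots+d'_{k-1}$. Then $\succsim_{d'}$ satisfies the same axiom, and its series diverges. $\blacksquare$

\subsection{Proof of Theorem 4}
Convexity is elementary and is necessary for concavifiability, so we include it in the axiom and assume it. Let $\succsim$ be explicit. Fix an ascending segment $\ell_0$, put $z=\ell_0(0)$ and $y=\ell_0(1)$, and define $\tau$, $\mathscr L$, $J_\ell$, $\sigma_\ell$ as in A.1. A segment is specified by its endpoints, so the functions $\sigma_\ell$ form an explicit family. Consider the following condition.
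\begin{enumerate}[(a)]
\item Every $\sigma_\ell$ has finite and positive one-sided derivatives $\sigma'_{\ell,-}$ and $\sigma'_{\ell,+}$ at every interior point of $J_\ell$.
\end{enumerate}
Under (a), define for $0<t<1$
\[\kappa(t)=\sup_\ell\frac{\sigma'_{\ell,-}(t)}{\sigma'_{\ell,+}(t)},\qquad\lambda(t)=\sup_\ell\Big(-\frac{\sigma_\ell''(t)}{\sigma_\ell'(t)}\Big).\]
The first supremum is over those $\ell\in\mathscr L$ for which $t$ is interior to $J_\ell$. The second is over those for which, in addition, $\sigma_\ell$ is $C^2$ near $t$. Taking $\ell=\ell_0$ shows that $\kappa\ge1$ and $\lambda\ge0$. Both functions are explicit, possibly with the value $+\infty$. The remaining conditions are as follows.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $\kappa$ is finite everywhere. Except at finitely many points, $\kappa=1$ and $\lambda$ is finite.
\item $\lambda$ is locally integrable on $(0,1)$.
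\item The function $t\mapsto\exp\big(\int_t^{1/2}\lambda\big)$ is integrable on $(0,1/2)$.
\end{enumerate}

\noindent\textbf{Lemma 8}. An explicit convex preference is concavifiable if and only if (a)--(d) hold for every ascending segment $\ell_0$.

\hd{Proof} Let $u$ be a concave representation, and put $\varphi=u\circ\ell_0$. For $\ell\in\mathscr L$, both $\varphi$ and $u\circ\ell$ are concave and strictly increasing, and $\sigma_\ell=(u\circ\ell)^{-1}\circ\varphi$ on $J_\ell$. This proves (a). The one-sided derivatives of $u\circ\ell$ at $\sigma_\ell(t)$ are $\varphi'_\pm(t)/\sigma'_{\ell,\pm}(t)$. Concavity of $u\circ\ell$ therefore gives
\[\kappa(t)\le\varphi'_-(t)/\varphi'_+(t).\]
So $\kappa$ is finite, and it exceeds $1$ only on a countable set. By (R1), that set is finite.

Next, $L=-\log\varphi'_+$ is nondecreasing, and $L+\log\sigma'_{\ell,+}$ is nondecreasing on the interior of $J_\ell$ for every $\ell$. Hence $\lambda(t)\le L'(t)$ wherever $L$ is differentiable, and
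\[\int_t^{t'}\lambda\le L(t')-L(t)\qquad(0<t<t'<1).\]
This proves (c) and, by (R1), the rest of (b). It also gives $\exp(\int_t^{1/2}\lambda)\le\varphi'_+(t)/\varphi'_+(1/2)$. Since $\varphi$ is bounded, (d) follows.

Conversely, assume (a)--(d), and define
\[\mu(t)=\exp\Big(-\int_{1/2}^t\lambda\Big)\prod_{0<s\le t}\kappa(s)^{-1},\qquad\varphi(t)=\int_0^t\mu.\]
The product has only finitely many factors different from $1$. The function $\mu$ is positive and nonincreasing, and it is integrable by (d). Thus $\varphi$ is continuous and strictly increasing on $[0,1]$.

Fix $\ell\in\mathscr L$. Outside a finite subset of $J_\ell$, the function $\sigma_\ell$ is $C^2$ and $\kappa=1$. Between the exceptional points, $\log(\mu/\sigma_\ell')$ is locally absolutely continuous, with derivative $-\lambda-\sigma_\ell''/\sigma_\ell'\le0$ almost everywhere. At an interior exceptional point, $\sigma_\ell'$ has one-sided limits by o-minimality, and these equal the one-sided derivatives. So the right limit of $\mu/\sigma'_\ell$, divided by its left limit, is $\kappa^{-1}\sigma'_{\ell,-}/\sigma'_{\ell,+}\le1$. Hence $\varphi\circ\sigma_\ell^{-1}$ is continuous and piecewise $C^1$ with a nonincreasing derivative, and it is concave.

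Thus $\varphi$ is admissible. By Lemma 2, $\rho(z,x,y)<1$ whenever $z\precsim x\prec y$. Every pair $z\prec y$ is indifferent to the endpoints of some ascending segment. So the ordinal Gossen's law holds, and Theorem 1 applies. $\blacksquare$
\gap
An explicit subset of $\R$ is finite if and only if it contains no interval. Hence, for explicit preferences, (a) and (b) are expressed by fixed elementary formulas. To treat (c) and (d), we show that Ermakov's test is always decisive.

\hd{Lemma 9} Let $f$ be a positive, explicit $C^1$ function on a half-line $(x_0,\infty)$, and put $D=f'/f$. Then $f$ is integrable at infinity if and only if
\begin{equation}\label{ERM}
1+e^xD(e^x)<D(x)\qquad\text{for all sufficiently large }x.
\end{equation}

\hd{Proof} Put $R(x)=e^xf(e^x)/f(x)$. Its logarithmic derivative is $1+e^xD(e^x)-D(x)$, which eventually has constant sign by o-minimality. So $R$ has a limit in $[0,\infty]$. It suffices to show that this limit is $0$ if $f$ is integrable, and $\infty$ if it is not.

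Put $H(x)=1/\int_x^\infty f$ in the first case and $H(x)=\int_{x_0+1}^xf$ in the second. By (R2), $H$ is explicit. It increases strictly to infinity. By l'H\^opital's rule, $H(e^x)/H(x)$ tends to $1/\lim R$ in the first case and to $\lim R$ in the second. Suppose that this limit is finite. Then there are $C>1$ and a large $x_1$ such that $H(\exp_kx_1)\le C^kH(x_1)$ for all $k$. By (R3), the inverse of $H$ is eventually bounded by some $\exp_K$. Therefore
\[\exp_{k-K}(x_1)\le C^kH(x_1)\]
for all large $k$, which is false. $\blacksquare$
\gap
Assume (a) and (b). Condition (c) holds if and only if, for every $t_0\in(0,1)$ and both signs, the function
\[f(x)=x^{-2}\big(1+\lambda(t_0\pm1/x)\big)\]
is integrable at infinity. Given (c), condition (d) holds if and only if
\[f(x)=x^{-2}\exp\Big(\int_{1/x}^{1/2}\lambda\Big)\]
is integrable at infinity. For large $x$, all these functions are explicit and $C^1$, by (R1) and (R2). In the first case, $D=f'/f$ is defined from $\lambda$ by an elementary formula. In the second case the same is true, because $D(x)=x^{-2}\lambda(1/x)-2/x$. By Lemma 9, we can replace (c) and (d) by the corresponding instances of (\ref{ERM}). Quantifying over the endpoints of $\ell_0$, we obtain a single elementary axiom that depends only on $n$.

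Finally, let $\succsim$ be semialgebraic. Then $\lambda$ is semialgebraic. By Puiseux expansion, for small $h>0$ the function $\lambda(t_0\pm h)$ is either identically zero or equal to $ch^{-\gamma}(1+O(h^\delta))$, where $c,\delta>0$ and $\gamma$ is rational. The same is true of $\lambda(h)$. Hence (c) is equivalent to
\[\lim_{t\to t_0}|t-t_0|\,\lambda(t)=0\qquad\text{for every }t_0\in(0,1).\]
The function in (d) is bounded if $\gamma<1$ or if $\lambda$ vanishes near $0$. It is of exact order $t^{-c}$ if $\gamma=1$, and it grows faster than every power of $1/t$ if $\gamma>1$. Hence (d) is equivalent to
\[\lim_{t\downarrow0}t\,\lambda(t)<1.\]
These two conditions, together with (a), (b), and convexity, use only $\succsim$ and the operations of the ordered real field. The resulting axiom can be written down effectively from $n$. Substituting the given description of $\succsim$ produces a first-order sentence about the ordered field of real numbers, and its truth is decidable by Tarski (1951). $\blacksquare$

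\section*{References}
\begin{description}
\item{[1]} Alt, F. 1936. \"Uber die Messbarkeit des Nutzens. Zeitschrift f\"ur National\"okonomie 7, 161--169.
\item{[2]} Benedikt, M., Libkin, L. 2000. Relational Queries over Interpreted Structures. J. ACM 47, 644--680.
\item{[3]} Caldini, G. 2023. On the Notion of Measurable Utility on a Connected and Separable Topological Space: An Order Isomorphism Theorem. arXiv:2301.01271.
\item{[4]} Chambers, C. P., Echenique, F., Shmaya, E. 2014. The Axiomatic Structure of Empirical Content. Amer. Econ. Rev. 104, 2303--2319.
\item{[5]} Connell, C., Rasmusen, E. B. 2017. Concavifying the Quasiconcave. J. Convex Anal. 24, 1239--1262.
\item{[6]} Crouzeix, J.-P. 1980. Conditions for Convexity of Quasiconvex Functions. Math. Oper. Res. 5, 120--125.
\item{[7]} Debreu, G. 1954. Representation of a Preference Ordering by a Numerical Function. In: Thrall, R. M., Coombs, C. H., Davis, R. L. (Eds.) Decision Processes. Wiley, New York, 159--165.
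\item{[8]} Debreu, G. 1976. Least Concave Utility Functions. J. Math. Econ. 3, 121--129.
\item{[9]} van den Dries, L. 1998. Tame Topology and O-minimal Structures. Cambridge University Press, Cambridge.
\item{[10]} van den Dries, L., Miller, C. 1996. Geometric Categories and O-minimal Structures. Duke Math. J. 84, 497--540.
\item{[11]} Fenchel, W. 1953. Convex Cones, Sets, and Functions. Lecture notes, Princeton University.
\item{[12]} de Finetti, B. 1949. Sulle Stratificazioni Convesse. Ann. Mat. Pura Appl. 30, 173--183.
\item{[13]} Friedman, H., Miller, C. 2005. Expansions of O-minimal Structures by Fast Sequences. J. Symbolic Logic 70, 410--418.
\item{[14]} Herstein, I. N., Milnor, J. 1953. An Axiomatic Approach to Measurable Utility. Econometrica 21, 291--297.
\item{[15]} Hosoya, Y. 2022. An Axiom for Concavifiable Preferences in View of Alt's Theory. J. Math. Econ. 98; arXiv:2102.07237.
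\item{[16]} Kannai, Y. 1977. Concavifiability and Constructions of Concave Utility Functions. J. Math. Econ. 4, 1--56.
\item{[17]} Knopp, K. 1951. Theory and Application of Infinite Series, 2nd English ed. Blackie, London.
\item{[18]} Krantz, D. H., Luce, R. D., Suppes, P., Tversky, A. 1971. Foundations of Measurement, Vol. 1. Academic Press, New York.
\item{[19]} Lion, J.-M., Miller, C., Speissegger, P. 2003. Differential Equations over Polynomially Bounded O-minimal Structures. Proc. Amer. Math. Soc. 131, 175--183.
\item{[20]} Mas-Colell, A. 1985. The Theory of General Economic Equilibrium: A Differentiable Approach. Cambridge University Press, Cambridge.
\item{[21]} Richter, M. K., Wong, K.-C. 2004. Concave Utility on Finite Sets. J. Econ. Theory 115, 341--357.
\item{[22]} Rosenstein, J. G. 1982. Linear Orderings. Academic Press, New York.
\item{[23]} Scott, D., Suppes, P. 1958. Foundational Aspects of Theories of Measurement. J. Symbolic Logic 23, 113--128.
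\item{[24]} Speissegger, P. 1999. The Pfaffian Closure of an O-minimal Structure. J. Reine Angew. Math. 508, 189--211.
\item{[25]} Tarski, A. 1951. A Decision Method for Elementary Algebra and Geometry, 2nd ed. University of California Press, Berkeley.
\end{description}

\end{document}
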